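\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\tN}{\widetilde N}
\newcommand{\tm}{\mathtt m}
\newcommand{\tl}{\mathtt l}
\newcommand{\tb}{\mathtt b}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Skorokhod Convergence of Hawkes Intensities and the Microstructure of Rough Volatility with Self-exciting Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct order-driven markets whose spot volatility converges to a process that is rough and has finite self-exciting jumps, with an essentially arbitrary law of price-volatility co-jumps. The construction rests on a general theorem. For marked Hawkes processes with arbitrary random kernels and a converging mean intensity that is initially positive, intensity and price converge in the Skorokhod topology, with first moments, if and only if an associated Poisson shot noise without feedback does. For tightness the equivalence extends to nonlinear, path-dependent feedback. We also show that our jump mechanism is the only possible one: in the fractional regime with index $\alpha$, an order moves volatility discontinuously only if its direct impact obeys an Omori law with exponent $\alpha$, and all jumps are upward. Letting the limit orders of the Horst--Xu--Zhang model age produces a sharp transition from continuous spikes to jumps of infinite quadratic variation, and then to blow-up.

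\medskip
\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60G55, 60F17; secondary 60H20, 60G22.
\end{abstract}

\section{Introduction}

We give a necessary and sufficient condition for the intensities of a sequence of marked Hawkes processes to converge as c\`adl\`ag processes. No smoothness, monotonicity or regular variation is imposed on the kernels, and the limit may be discontinuous. We use the condition to derive, from a model of order flow, a volatility process that combines the roughness of the rough Heston model with the self-exciting jumps of an affine jump-diffusion.

\subsection{Volatility models and Hawkes processes}

\subsubsection{Self-exciting jumps}

Prices and volatility tend to jump together \cite{JT}, and jumps arrive in clusters \cite{ACL,Bates}. The usual models for this are affine jump-diffusions whose jump rate is proportional to the variance \cite{DPS}. Horst and Xu \cite{HX} obtained many of them as limits of Hawkes processes with exponential kernels. These limits are semimartingales.

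\subsubsection{Rough volatility}

A second line of work, following \cite{GJR}, models volatility by processes with Hurst index $H<1/2$. Jaisson and Rosenbaum \cite{JR} and El Euch et al.\ \cite{EFR} showed that the integrated intensity of a nearly unstable Hawkes process with a kernel of order $t^{-1-\alpha}$ converges to an integrated rough square-root process. Convergence of the intensity itself is harder, because the stochastic convolutions involved are not martingales. It was proved by Horst, Xu and Zhang \cite{HXZ1}; see also \cite{GPR}. For scaling limits with general deterministic kernels we refer to Xu \cite{Xu2}.

The problem of bringing the two lines together was posed by Horst, Xu and Zhang in \cite{HXZ2}, which is our starting point. They single out true jumps as the main obstacle and work with spikes instead. Building on \cite{Xu1}, they add limit orders with heavy-tailed lifetimes and obtain a rough Heston model with an additional Poisson integral. Its paths are H\"older continuous.

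The rough Hawkes Heston model of Bondi, Pulido and Scotti \cite{BPS} has recently been given microscopic foundations by Wang, Wu and Zhu \cite{WWZ} and by Wang, Wang and Zhu \cite{WWZ2}. In that model shocks are convolved with the singular kernel $t^{\alpha-1}$. The variance is therefore unbounded after every shock, and it is not an element of the Skorokhod space. In \cite{AAR} jumps appear in the integrated variance as $H\to-1/2$. We know of no earlier scaling limit in which the spot volatility is rough and has finite jumps.

\subsection{Our contributions}

\subsubsection{Our model}

We modify the market of \cite{HXZ2} in two ways. First, we add rare \emph{block orders}, which move the price and whose impact on the order flow decays like $t^{-\alpha}$. With market and block orders alone, the limit can be written as
\begin{equation}\label{intro}
V(t)=v_0+\int_0^t\frac{\gamma(t-s)^{\alpha-1}}{\Gamma(\alpha)}\Big[\Big(\frac ab-V(s)\Big)ds+\frac1b\sqrt{V(s)}\,dW^1(s)\Big]+\int_0^t\!\!\int\!\!\int_0^{V(s-)}x\,N^{\tb}(ds,dx,dp,dz).
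\end{equation}
This is the rough Heston equation plus a self-exciting jump process \emph{outside} the convolution. When $V$ jumps by $x$, the price jumps by $p$.

Second, we let the impact of a limit order decay with its age at a rate $t^{-\kappa}$. The model of \cite{HXZ2} is the case $\kappa=0$. For $\kappa<\alpha$ limit orders create continuous spikes, and for $\kappa>\alpha$ there is no limit. At $\kappa=\alpha$ they create true jumps, with Blumenthal--Getoor index $1+1/\alpha>2$. These jumps alone make the volatility rough, with $H=\alpha/2$. Hence every $H\in(0,1/2)$ can be produced by self-exciting jumps, without any Brownian term. Theorem \ref{thm:omori} shows that the exponent $\alpha$ in both mechanisms is forced.

\subsubsection{Mathematical contributions}

The first and main difficulty is tightness. The method of \cite{HXZ1,HXZ2} is of Kolmogorov--Chentsov type and can only yield continuous limits. Our approach is to remove the feedback. We show that a Poisson Volterra integral with bounded predictable intensity is a conditional expectation of a shot noise with constant intensity, and we prove a matching inequality in the reverse direction. The Skorokhod modulus is not convex, so Jensen's inequality does not apply to it. We get around this by splitting off the large jumps in a way that is linear in the noise. The result, Theorem \ref{thm:tight}, is that feedback of linear growth can neither create nor destroy tightness. We use the Poisson embedding of \cite{BM}; the upper comparison is a relative of the classical contraction principle for predictable multipliers \cite{KW}.

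The second difficulty is to pass from tightness to convergence without knowing the form of the limit. From the cluster representation of \cite{HO} we derive a path-dependent Riccati equation of the kind studied in \cite{ALP,BLP,ER,HXZ2}. We show that tightness of the shot noise already implies the estimates needed for its stability, and that the equation can be inverted. This gives the criterion, Theorem \ref{thm:conv}.

The third is to verify the criterion, and to prove weak uniqueness, when the jumps are not even square summable. The profile $(1+t)^{-\alpha}$ that we use for jumps is the one that generates a nonzero initial volatility in \cite{ER,HXZ1,HXZ2}.

The criterion reduces convergence to a limit theorem for sums of independent random functions; it is not a closed-form test on the kernels. It concerns convergence together with first moments. For nonlinear feedback we prove tightness only.

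Section \ref{sec:model} contains the model and the results. Section \ref{sec:tight} treats tightness and the Omori law, and Section \ref{sec:conv} proves the criterion. Section \ref{sec:acc} identifies the limit of our market, and Section \ref{sec:uniq} proves weak uniqueness and the path properties.

\medskip
{\sl Notation.} Functions on $\R_+$ are extended by zero to negative times, so a nonzero value at $0$ counts as a jump. The space $\D=\D(\R_+;\R^d)$ carries the $J_1$ topology. We put
\[
\|x\|_T:=\sup_{t\le T}|x(t)|,\qquad w_T(x,\delta):=\sup_{s,t\le T,\ |t-s|\le\delta}|x(t)-x(s)|,
\]
and $w'_T$ is the Skorokhod modulus \cite[Section 16]{Bil}. A sequence $\{X_n\}$ is \emph{$L^1$-tight} if it is tight in $\D$ and $\{\|X_n\|_T\}$ is uniformly integrable for every $T$. It \emph{converges with first moments} if, in addition, it converges in law. We write $f*g$ for convolution, $\langle f,g\rangle:=\int_0^\infty fg\,dt$ and $f\star g(s):=\langle f(s+\cdot),g\rangle$. The space of continuous functions $\R_+\to\mathbb C$ that vanish on $[T,\infty)$ is $\mathcal C_T$. Constants $C$ may depend on $T$ but never on $n$.

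\section{The model}\label{sec:model}

\subsection{The benchmark model}

For each $n$ let $\Pi_n$ be a finite measure on a standard Borel space $E_n$ of marks. Let $N_n(ds,de,dz)$ be a Poisson random measure on $(0,\infty)\times E_n\times(0,\infty)$ with intensity $ds\,\Pi_n(de)\,dz$. Its compensated version is $\tN_n$, and $(\mathscr F_t)$ is its augmented natural filtration.

\subsubsection{The intensity process}

An order with mark $e$ changes the price by $p_e\in\R$ and raises the order intensity by $\xi_e\in\D(\R_+;\R_+)$. We assume only that $\int(\|\xi_e\|_T+|p_e|)\,\Pi_n(de)<\infty$ for all $T$. Given $\mu_n\in\D(\R_+;\R_+)$, the volatility and the compensated log-price are
\begin{equation}\label{model}
\begin{split}
V_n(t)&=\mu_n(t)+\int_0^t\!\!\int_{E_n}\!\int_0^{V_n(s-)}\xi_e(t-s)\,N_n(ds,de,dz),\\
P_n(t)&=\int_0^t\!\!\int_{E_n}\!\int_0^{V_n(s-)}p_e\,\tN_n(ds,de,dz).
\end{split}
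\end{equation}
Any rescaling of time and space is absorbed into the data.

\subsubsection{Representation via response functions}

A \emph{response} is a measurable map $G:E_n\to\D$ with $\int\|G_e\|_T\,\Pi_n(de)<\infty$ for all $T$. A \emph{rate} is a left-continuous adapted process $\Lambda\ge0$ with $\E\|\Lambda\|_T<\infty$ for all $T$. We define
\[
I[G;\Lambda](t):=\int_0^t\!\!\int_{E_n}\!\int_0^{\Lambda(s)}G_e(t-s)\,\tN_n(ds,de,dz).
\]
This is a finite sum over the \emph{accepted} atoms, those with $z\le\Lambda(s)$, minus a continuous compensator.

Let $\bar\xi_n:=\int\xi_e\,\Pi_n(de)$ be the mean kernel, and let $R_n=\bar\xi_n+\bar\xi_n*R_n$ be its resolvent. Put
\[
S_e:=\xi_e+R_n*\xi_e,\qquad g_n:=\mu_n+R_n*\mu_n,\qquad G_{n,e}:=(S_e,\ p_e\one_{[0,\infty)}).
\]
Then $\E V_n=g_n$, and $V_n(\cdot-)$ is a rate. Compensating the first integral in \eqref{model} and solving the resulting linear equation gives
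\begin{equation}\label{repr}
(V_n-g_n,\ P_n)=I[G_n;V_n(\cdot-)].
\end{equation}
We call $Y_n:=I[G_n;1]$ the \emph{shot noise} of the market. It has the same responses and no feedback.

\subsection{Scaling limits of the volatility process}

The first theorem holds for arbitrary $\R^d$-valued responses $G_n$, which need not come from \eqref{model}.

\begin{theorem}\label{thm:tight}
Let $Y_n=I[G_n;1]$ and $Z_n=I[G_n;\Lambda_n]$. Suppose that for every $T$ there is a constant $c_T$ with $\|\Lambda_n\|_T\le c_T(1+\|Z_n\|_T)$ for all $n$.
\begin{enumerate}
\item[(1)] If $\{Y_n\}$ is $L^1$-tight, then so is $\{Z_n\}$.
\item[(2)] The converse holds if there are $c,t_0>0$ such that, for all large $n$,
\begin{equation}\label{nondeg}
\Prob\big(\Lambda_n\ge c\text{ on }(0,t_0]\big)\ge1/2.
\end{equation}
\end{enumerate}
\end{theorem}

We return to \eqref{model}. Fix a function $\Psi:\mathbb C\to\mathbb C$ that is smooth in the real sense, has bounded first and second derivatives, and satisfies
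\[
\Psi(u)=\ee^{-u}-1+u\qquad\text{for }\re u\ge-1.
\]
For $h\in\mathcal C_T$ and a real, continuously differentiable $\chi\in\mathcal C_T$, set
\[
\Phi_n(h,\chi)(s):=\int\Psi\big(h\star S_e(s)+i\chi(s)p_e\big)\,\Pi_n(de).
\]
We call $(f,\chi)$ a \emph{test pair} if $\chi$ is as above, $f\in\mathcal C_T$ and $\re f\ge0$.

\begin{theorem}\label{thm:conv}
Suppose that $g_n\to g$ locally uniformly, where $g$ is continuous.
\begin{enumerate}
\item[(1)] If $Y_n$ converges with first moments, then $(V_n,P_n)$ converges with first moments to some $(V,P)$. The limit $\Phi:=\lim_n\Phi_n$ exists, and for every test pair
\begin{equation}\label{FL}
\E\exp\Big\{-\langle f,V\rangle-i\int\chi\,dP\Big\}=\ee^{-\langle h,g\rangle},
\end{equation}
where $h$ is the unique solution in $\mathcal C_T$ of $h=f-\Phi(h,\chi)$.
\item[(2)] Conversely, if $g(0)>0$ and $(V_n,P_n)$ converges with first moments, then so does $Y_n$.
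\end{enumerate}
\end{theorem}

Here $\int\chi\,dP=-\langle\chi',P\rangle$, which is a continuous functional of $P\in\D$.

\subsection{Rough volatility with self-exciting jumps}

Let $\phi(t):=\alpha(1+t)^{-1-\alpha}$, $\nu_*(dy):=\alpha(1+\alpha)y^{-2-\alpha}dy$ and $\beta_n:=1-bn^{-\alpha}$. For $n$ so large that $\beta_n>0$, we take
\[
\mu_n(t):=v_0(1+nt)^{-\alpha}+an^{-\alpha}
\]
and three types of orders.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l|l}
order & $\Pi_n$ & impact $\xi(t)$ & price change\\\hline
market & $n^{2\alpha}\,\nu^{\tm}(d\eta,dp)$ & $\beta_n\,\eta\,n^{1-2\alpha}\phi(nt)$ & $n^{-\alpha}p$\\
limit & $\lambda\one_{\{y>1/n\}}\,\nu_*(dy)$ & $\beta_n\,\zeta\,n^{-\alpha}\big(\frac{y}{t+1/n}\big)^{\kappa}\one_{\{t+1/n<y\}}$ & $0$\\
block & $\one_{\{x+|p|>1/n\}}\,\nu^{\tb}(dx,dp)$ & $x\,(1+nt)^{-\alpha}$ & $p$
\end{tabular}
\end{center}

This is the scaling of \cite{HXZ2}: time is accelerated by $n$ and the intensity is divided by $n^{2\alpha-1}$. In the original units a limit order has lifetime $ny-1$, with density $(1+\alpha)(1+\cdot)^{-2-\alpha}$.

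\begin{condition}\label{cond}
We have $\alpha\in(0,1)$, $\kappa\in[0,1)$, $b>0$ and $v_0,a,\zeta,\lambda\ge0$. Moreover:
\begin{enumerate}
\item[(1)] $\nu^{\tm}$ is a finite measure with compact support in $\R_+\times\R$. If $\alpha\le1/2$, it is carried by $\{\eta=0\}$.
\item[(2)] $\nu^{\tb}$ is a measure on $(\R_+\times\R)\setminus\{0\}$ with $\int(x+|p|\wedge p^2)\,d\nu^{\tb}<\infty$.
\item[(3)] $\int\eta\,d\nu^{\tm}+\zeta\lambda\frac{1+\alpha}{1+\alpha-\kappa}=1$.
\end{enumerate}
\end{condition}

Let $\gamma:=b/\Gamma(1-\alpha)$. Let $F$ be the Mittag-Leffler distribution function, with Laplace--Stieltjes transform $\theta\mapsto\gamma/(\gamma+\theta^\alpha)$. On $\R_+$ put
\[
\bar F:=1-F,\qquad k:=F'/b,\qquad g_0:=v_0\bar F+\frac abF,\qquad
S_y(t):=\zeta\int_0^{t\wedge y}k(t-r)\Big(\frac yr\Big)^\kappa dr,
\]
with $S_y(0):=S_y(0+)$. Let $\Sigma:=\int(\eta,p)^\top(\eta,p)\,d\nu^{\tm}$. The limiting equation is
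\begin{equation}\label{SVE}
\begin{split}
V(t)={}&g_0(t)+\int_0^tk(t-s)\sqrt{V(s)}\,dW^1(s)+\int_0^t\!\!\int\!\!\int_0^{V(s-)}S_y(t-s)\,\tN^{\tl}(ds,dy,dz)\\
&+\int_0^t\!\!\int\!\!\int_0^{V(s-)}x\bar F(t-s)\,N^{\tb}(ds,dx,dp,dz),\\
P(t)={}&\int_0^t\sqrt{V(s)}\,dW^2(s)+\int_0^t\!\!\int\!\!\int_0^{V(s-)}p\,\tN^{\tb}(ds,dx,dp,dz).
\end{split}
\end{equation}
Here, in a common filtration, $W$ is a Brownian motion with covariance $\Sigma$, and $N^{\tl},N^{\tb}$ are independent Poisson random measures with intensities $\lambda\,ds\,\nu_*(dy)\,dz$ and $ds\,\nu^{\tb}(dx,dp)\,dz$. A \emph{weak solution} is an adapted c\`adl\`ag pair such that $V\ge0$, the mean of $V$ is locally bounded, and \eqref{SVE} holds a.s.\ for each $t$. For $\lambda=0$, adding to the first equation its convolution with $\gamma t^{\alpha-1}/\Gamma(\alpha)$ gives \eqref{intro}.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}.
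\begin{enumerate}
\item[(1)] If $\kappa\le\alpha$, then \eqref{SVE} has a weak solution $(V,P)$, unique in law, and $(V_n,P_n)$ converges to it with first moments. For every test pair the left-hand side of \eqref{FL} equals $\ee^{-\langle\hat h,g_0\rangle}$. Here $\hat h$ is the unique solution in $\mathcal C_T$ of
\begin{equation}\label{ric}
\hat h=f-\tfrac12v^\top\Sigma v-\lambda\int\Psi(\hat h\star S_y)\,\nu_*(dy)-\int\big[\Psi(x\,\hat h\star\bar F+i\chi p)-x\,\hat h\star\bar F\big]\,d\nu^{\tb},
\end{equation}
with $v:=(\hat h\star k,\,i\chi)^\top$.
\item[(2)] If $\kappa>\alpha$ and $v_0\zeta\lambda>0$, then $\{V_n\}$ is not tight.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:paths}
Assume Condition \ref{cond} with $\kappa\le\alpha$ and $v_0>0$, and let $(V,P)$ solve \eqref{SVE}.
\begin{enumerate}
\item[(1)] At each accepted atom of $N^{\tb}$, the pair $(V,P)$ jumps by $(x,p)$. If $\kappa=\alpha$, then $V$ also jumps by $\zeta y^\alpha$ at each accepted atom of $N^{\tl}$. There are no other jumps.
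\item[(2)] If $\kappa=\alpha$ and $\zeta\lambda>0$, then for $T>0$ the sum $\sum_{t\le T}|\Delta V(t)|^r$ is a.s.\ finite for $r>1+1/\alpha$ and a.s.\ infinite for $0<r\le1+1/\alpha$.
\item[(3)] If $\int x^2d\nu^{\tb}<\infty$, then for each $t>0$ we have $\E|V(t+\delta)-V(t)|^2\asymp\delta^{2H}$ as $\delta\downarrow0$. Here $H=\alpha-1/2$ if $\Sigma_{11}>0$, and $H=\alpha/2$ otherwise.
\end{enumerate}
\end{theorem}

The last result concerns the general model \eqref{model}. We say that it is in the \emph{fractional regime} with index $\alpha\in(0,1)$ if there are constants $c_n>0$ and a function $\ell$ of locally bounded variation such that
\begin{equation}\label{frac}
L_n(t):=c_n\Big(1-\int_0^t\bar\xi_n(s)\,ds\Big)\longrightarrow L(t):=t^{-\alpha}+\ell(t)\quad\text{in }L^1_{\rm loc}.
\end{equation}
The market above satisfies \eqref{frac} with $c_n=n^\alpha$.

\begin{theorem}\label{thm:omori}
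Assume \eqref{frac} and the hypotheses of Theorem \ref{thm:conv}(2). For $T,\varepsilon_0,\varepsilon_1,r>0$ let $O_{n,r}$ be the set of marks $e$ such that, for some $t\in[0,T]$,
\[
|\Delta S_e(t)|>\varepsilon_0\qquad\text{and}\qquad\Big|\frac{1-\alpha}{r^{1-\alpha}}\int_{t-r}^{t+r}c_n\xi_e(s)\,ds-\Delta S_e(t)\Big|>\varepsilon_1.
\]
Then $\lim_{r\to0}\limsup_n\Pi_n(O_{n,r})=0$. In particular, the limit $V$ has no negative jumps.
\end{theorem}

Thus a jump of size $x$ at age $t$ requires $c_n\xi(t+s)\approx x\,s^{-\alpha}$, in the integrated sense, for small $s>0$.

\section{Tightness}\label{sec:tight}

In this section we prove Theorems \ref{thm:tight} and \ref{thm:omori}. We drop the index $n$ where no confusion can arise.

\subsection{A priori estimates}

For a predictable set $\Xi$ of points $(s,z)$, define $I[G;\Xi]$ by integrating over $\Xi$ in place of $\{z\le\Lambda(s)\}$. A \emph{box} is a deterministic set $Q=(0,t]\times(z_1,z_2]$. The letter $q$ stands for $\|\cdot\|_T$ or $w_T(\cdot,\delta)$. Both are countable suprema of convex functions of finitely many values of the path, so the conditional Jensen inequality applies to them. Neither increases when a path is delayed.

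We use two elementary facts about boxes $Q'\subset Q$ and sets $U\subset E$. First, by independence, $I[G\one_U;Q']$ is a conditional expectation of $I[G;Q]$. Second, if $X,X'$ are independent copies of $I[G\one_U;Q]$ and $\Theta\ge0$ is measurable, then
\begin{equation}\label{oneatom}
\E\,\Theta(X-X')\ge\ee^{-2|Q|\Pi(U)}\int_Q\int_U\Theta\big(G_e(\cdot-s)\big)\,\Pi(de)\,ds\,dz.
\end{equation}
Indeed, the compensators cancel, and we may restrict to the event that $X$ has one atom and $X'$ has none.

\begin{lemma}\label{lem:comp}
Let $G$ be a response, $\Lambda$ a rate and $K\ge0$.
\begin{enumerate}
\item[(a)] Let $Q=(0,t]\times(z_1,z_2]$, let $\tau$ be a stopping time, and let $\Xi\subset Q\cap\{s>\tau\}$ be predictable. Then
\[
\E\big(q(I[G;\Xi])-K\big)^+\le\Prob(\tau<t)\;\E\big(q(I[G;Q])-K\big)^+.
\]
\item[(b)] For integers $M\ge1$ and $j\ge0$,
\[
\E\big\|I[G;\Lambda]-I[G;\Lambda\wedge jM]\big\|_T\le\frac{\E\|I[G;M]\|_T}{M}\;\E\big(\|\Lambda\|_T-(j-1)M\big)^+.
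\]
\item[(c)] If \eqref{nondeg} holds and $Q=(0,t_0]\times(0,c]$, then
\[
\E\big(q(I[G;Q])-2K\big)^+\le\E\big(q(I[G;\Lambda])-K\big)^++\tfrac12\E\big(q(I[G;Q])-K\big)^+.
\]
In particular, $\E\,q(I[G;Q])\le2\,\E\,q(I[G;\Lambda])$.
\end{enumerate}
Parts (a) and (b) hold in any filtration in which $N$ is a Poisson random measure.
\end{lemma}

\begin{proof}
(a) We may assume $\tau\le t$. Let $N'$ be a copy of $N$ independent of $\mathscr F_\infty$, with natural filtration $(\mathscr F'_s)$. Put
\[
N'':=\one_\Xi N+\one_{Q\setminus\Xi}N',\qquad\mathscr G_s:=\mathscr F_{s\vee\tau}\vee\mathscr F'_s.
\]
The measures $\one_{\{s>\tau\}}N$ and $N'$ keep their compensators in $(\mathscr G_s)$, and they have no common atom times. Hence $N''$ has the deterministic compensator $\one_Q\,ds\,\Pi(de)\,dz$. By Watanabe's characterisation \cite[Theorem II.4.8]{JS}, it is a Poisson random measure independent of $\mathscr G_0\supset\mathscr F_\tau$.

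Let $X$ be the compensated integral of $G$ against $N''$. It has the law of $I[G;Q]$ and is independent of $\tau$. Given $\mathscr F_\infty$, the contribution of $N'$ is centred, so $\E[X(r)\mid\mathscr F_\infty]=I[G;\Xi](r)$ for every $r$. Since $I[G;\Xi]=0$ on $\{\tau=t\}$, Jensen's inequality gives the claim.

(b) For $l\ge j$, apply (a) with $Q=(0,T]\times(lM,(l+1)M]$, $\Xi=Q\cap\{z\le\Lambda(s)\}$ and $\tau=\inf\{s>0:\Lambda(s)>lM\}$. Left-continuity gives $\Xi\subset\{s>\tau\}$. Now sum over $l$ and use $M\sum_{l\ge j}\one_{\{x>lM\}}\le(x-(j-1)M)^+$.

(c) Let $\Xi:=\{z\le\Lambda(s)\}$. Then
\[
I[G;Q]+I[G;\Xi\setminus Q]=I[G;\Lambda]+I[G;Q\setminus\Xi].
\]
The measure $\one_{Q^c}N$ remains Poisson when $\sigma(\one_QN)$ is added to the natural filtration at time zero. Hence $I[G;\Xi\setminus Q]$ is centred given $\one_QN$, and $I[G;Q]$ is a conditional expectation of the right-hand side. Apply Jensen's inequality, and then apply (a) to $Q\setminus\Xi$ with $\tau=\inf\{s>0:\Lambda(s)<c\}$. All expectations are finite, so the last assertion is the case $K=0$.
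\end{proof}

\subsection{Decomposition of the responses}

Fix $T$. An \emph{$\varepsilon$-jump} is a jump of norm greater than $\varepsilon$. Let $J_\varepsilon x(t)$ be the sum of the $\varepsilon$-jumps of $x$ in $[0,t\wedge T]$. Let $A_n^\varepsilon$ be the set of marks whose response has an $\varepsilon$-jump in $[0,T]$.

Each response has countably many jumps, and atom times are diffuse. So, almost surely, different atoms never produce jumps at the same time. The jumps of $I[G;\Lambda]$ are therefore exactly the delayed jumps of the responses of the accepted atoms.

\begin{proposition}\label{prop:nec}
In the setting of Theorem \ref{thm:tight}, suppose that $\{Z_n\}$ is $L^1$-tight and that \eqref{nondeg} holds for all $n$. Then the following hold for every $T$.
\begin{enumerate}
\item[(T1)] $\{\|Y_n\|_T\}$ is uniformly integrable, and $\sup_n\int\|G_n\|_T\one_{\{\|G_n\|_T>K\}}d\Pi_n\to0$ as $K\to\infty$.
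\item[(T2)] For each $\varepsilon>0$ we have $\sup_n\Pi_n(A_n^\varepsilon)<\infty$. Moreover, there is $K=K(\varepsilon)$ such that $\sup_n\int_{B_n}\|G_n\|_T\,d\Pi_n\le\varepsilon$. Here $B_n$ is the set of marks for which $\|G_n\|_T>K$, or for which $G_n$ has two $\varepsilon$-jumps in $[0,T]$ at distance at most $1/K$.
\item[(T3)] Write $G_n=G_n^{\rm r}+G_n^{\rm j}+G_n^{\rm c}$, where $G_n^{\rm r}:=G_n\one_{B_n}$ and $G_n^{\rm j}:=(J_\varepsilon G_n)\one_{B_n^c}$. There is a constant $C$, independent of $\varepsilon$, such that
\[
\sup_n\E\,w_T\big(I[G_n^{\rm c};1],\delta\big)\le C\varepsilon\qquad\text{for all sufficiently small }\delta.
\]
\end{enumerate}
\end{proposition}

By (T2), $G_n^{\rm j}$ vanishes off $A_n^\varepsilon$, has at most $KT+1$ jumps, and has total variation at most $K':=2K(KT+1)$. Put $C_\varepsilon:=K'\sup_n\Pi_n(A_n^\varepsilon)$. The compensator in $I[G_n^{\rm j};\Lambda]$ is the convolution of $\Lambda$ with a function of total variation at most $C_\varepsilon$. It is therefore Lipschitz on $[0,T]$ with constant $C_\varepsilon\|\Lambda\|_T$.

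\begin{proof}
We may assume that $1/c$ is an integer. Let $Q=(0,t_0]\times(0,c]$ and $T'=T+t_0$. For every response $G$, the process $I[G;1]$ on $[0,T]$ is a sum of $\lceil T/t_0\rceil/c$ delayed copies of $I[G;Q]$.

\medskip
{\bf Step 1: (T1).} Let $\omega(K):=\sup_n\E(\|I[G_n;Q]\|_{T'}-K)^+$. Lemma \ref{lem:comp}(c) gives $\omega(0)<\infty$ and $\omega(\infty)\le\omega(\infty)/2$. Hence $\|I[G_n;Q]\|_{T'}$ is uniformly integrable, and so is $\|Y_n\|_T$.

Let $U:=\{\|G\|_T>K\}$, $c':=c\wedge(t_0\Pi(U))^{-1}$ and $Q':=(0,t_0]\times(0,c']$. Let $X,X'$ be independent copies of $I[G\one_U;Q']$. By Jensen's inequality, $\|X-X'\|_{T'}$ is uniformly integrable in $n$ and $K$. By \eqref{oneatom},
\[
\ee^{-2}t_0c'\int_U\|G\|_T\,d\Pi\le\E\big[\|X-X'\|_{T'};\ \|X-X'\|_{T'}>K\big].
\]
The right-hand side tends to zero as $K\to\infty$, uniformly in $n$. If $c'<c$, the left-hand side is at least $\ee^{-2}K$. So $c'=c$ for large $K$, and (T1) follows.

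\medskip
{\bf Step 2: (T2).} With probability at least $1/2$, all atoms in $Q$ are accepted. If $\Pi_n(A_n^\varepsilon)$ were unbounded, the number of $\varepsilon$-jumps of $Z_n$ in $[0,T']$ would not be tight. This proves the first claim.

Now let $U$ be the set of marks with two $\varepsilon$-jumps in $[0,T]$ at distance at most $1/K$. Let $\sigma$ be the first time of an atom with mark in $U$ and $z\le c$. Let $\tau:=\inf\{s>0:\Lambda(s)<c\}\wedge t_0$. On $\{\sigma\le\tau\}$ that atom is accepted, so $Z_n$ has two $\varepsilon$-jumps in $[0,T']$ at distance at most $1/K$. By tightness, $\Prob(\sigma\le\tau)\to0$ as $K\to\infty$, uniformly in $n$. On the other hand,
\[
\Prob(\sigma\le\tau)=c\,\Pi(U)\,\E[\sigma\wedge\tau]\ge c\,t_0\,\Pi(U)\big(\tfrac12-\Prob(\sigma\le\tau)\big).
\]
Hence $\sup_n\Pi_n(U)\to0$. Together with (T1), this proves (T2).

\medskip
{\bf Step 3: (T3).} Write $Z=Z^{\rm r}+Z^{\rm j}+Z^{\rm c}$ according to the decomposition of $G$. The growth assumption makes $\|\Lambda_n\|_T$ uniformly integrable. Hence
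\[
\E\|Z^{\rm r}\|_T\le2T\varepsilon\,\E\|\Lambda\|_T\le C\varepsilon.
\]
Let $D$ be the compensator in $Z^{\rm j}$. On $[0,T]$ we have $J_\varepsilon Z=J_\varepsilon Z^{\rm r}+Z^{\rm j}+D$, so that
\[
Z^{\rm c}=(Z-J_\varepsilon Z)-Z^{\rm r}+J_\varepsilon Z^{\rm r}+D.
\]
On the event $\Omega_\delta:=\{w'_{T+1}(Z,\delta)<\varepsilon\}$, there is a partition whose points in $[0,T]$ are more than $\delta$ apart and on whose cells $Z$ oscillates by less than $\varepsilon$. All $\varepsilon$-jumps of $Z$, and hence of $Z^{\rm r}$, occur at partition points. Therefore, on $\Omega_\delta$,
\[
w_T(Z^{\rm c},\delta)\le3\varepsilon+4\|Z^{\rm r}\|_T+C_\varepsilon\delta\|\Lambda\|_T.
\]
Off $\Omega_\delta$ we use $w_T(Z^{\rm c},\delta)\le2(\|Z\|_T+\|Z^{\rm r}\|_T+\|Z^{\rm j}\|_T)$.

For fixed $\varepsilon$, the variables $\|Z_n^{\rm j}\|_T$ are uniformly integrable. Indeed, for every $M$, the number of accepted atoms with mark in $A_n^\varepsilon$ is at most a Poisson variable of mean $TM\Pi_n(A_n^\varepsilon)$ plus a variable of mean at most $T\Pi_n(A_n^\varepsilon)\E(\|\Lambda_n\|_T-M)^+$. Since $\sup_n\Prob(\Omega_\delta^c)\to0$, we obtain $\sup_n\E w_T(Z_n^{\rm c},\delta)\le C\varepsilon$ for small $\delta$. Lemma \ref{lem:comp}(c) transfers this bound to $I[G_n^{\rm c};Q]$, and hence to $I[G_n^{\rm c};1]$.
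\end{proof}

\begin{proposition}\label{prop:suf}
In the setting of Theorem \ref{thm:tight}, if (T1)--(T3) hold for every $T$, then $\{Z_n\}$ is $L^1$-tight.
\end{proposition}

\begin{proof}
{\bf Step 1: A law of large numbers.} We claim that
\begin{equation}\label{LLN}
\lim_{M\to\infty}\ \sup_n\ M^{-1}\E\|I[G_n;M]\|_T=0.
\end{equation}
Fix $\varepsilon$, and take $\delta$ as in (T3) with $C_\varepsilon\delta\le\varepsilon$. The process $I[G;M]$ is a sum of $M$ independent copies of $Y$, and
\[
\|I[G;M]\|_T\le\max_{l\le T/\delta}\big|I[G;M](l\delta)\big|+w_T(I[G;M],\delta).
\]
The variables $Y_n(l\delta)$ are centred and uniformly integrable. So the first term has mean $o(M)$, uniformly in $n$. The parts $G^{\rm r}$ and $G^{\rm c}$ contribute at most $C\varepsilon M$ to the mean of the second term.

The part $G^{\rm j}$ contributes at most $\varepsilon M+2\E\max_lv_l$, where $v_l$ is the sum of the norms of the jumps of $I[G^{\rm j};M]$ in $(l\delta,(l+1)\delta]\cap[0,T]$. Each $v_l$ is a Poisson integral with mean at most $C_\varepsilon\delta M\le\varepsilon M$ and variance at most $K'\varepsilon M$. Thus $\E\max_lv_l\le\varepsilon M+O(\sqrt M)$, uniformly in $n$. This proves \eqref{LLN}.

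\medskip
{\bf Step 2: Reduction to bounded rates.} Choose $M$ such that $c_T\E\|I[G_n;M]\|_T\le M/2$ for all $n$, and put $Z^{[j]}:=I[G;\Lambda\wedge jM]$. By Lemma \ref{lem:comp}(b),
\begin{equation}\label{layers}
c_T\,\E\|Z-Z^{[j]}\|_T\le\tfrac12\E\big(\|\Lambda\|_T-(j-1)M\big)^+.
\end{equation}
The case $j=0$ gives $\E\|\Lambda_n\|_T\le2c_T+M$. For fixed $j$, the variables $\|Z_n^{[j]}\|_T$ are uniformly integrable, by (T1) and Lemma \ref{lem:comp}(a) with $\tau=0$. Moreover,
\[
(\|\Lambda\|_T-K)^+\le\big(c_T+c_T\|Z^{[j]}\|_T-K\big)^++c_T\|Z-Z^{[j]}\|_T.
\]
Let $K\to\infty$ and then $j\to\infty$. We find that the finite number $\lim_K\sup_n\E(\|\Lambda_n\|_T-K)^+$ is at most half of itself, and so it is zero. By \eqref{layers}, $\sup_n\E\|Z_n-Z_n^{[j]}\|_T\to0$ as $j\to\infty$. Hence $\|Z_n\|_T$ is uniformly integrable, and it remains to control $w'_T(Z_n,\delta)$ when $\Lambda_n$ is bounded by an integer $M'$.

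\medskip
{\bf Step 3: The Skorokhod modulus.} Now $\E\|Z^{\rm r}\|_T\le2TM'\varepsilon$. By Lemma \ref{lem:comp}(a) and (T3), $\E w_T(Z^{\rm c},2\delta)\le CM'\varepsilon$ for small $\delta$. The process $Z^{\rm j}$ is a step function minus a $C_\varepsilon M'$-Lipschitz function.

Jumps of this step function that come from the same atom are more than $1/K$ apart. Put $C':=M'(KT+1)\sup_n\Pi_n(A_n^\varepsilon)$. By Mecke's formula, the expected number of pairs of its jumps that come from different atoms and lie within distance $\delta$ is at most $2T(C')^2\delta$. The expected number of its jumps in $[0,\delta]$ is at most $C'\delta$. So its modulus $w'_T(\cdot,\delta)$ vanishes with probability $1-O(\delta)$, uniformly in $n$.

Since $w'_T(x+y,\delta)\le w'_T(x,\delta)+w_T(y,2\delta)$, for each $\varepsilon'>0$ we get
\[
\limsup_{\delta\to0}\ \sup_n\Prob\big(w'_T(Z_n,\delta)>\varepsilon'\big)\le CM'\varepsilon/\varepsilon'.
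\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{thm:tight}.}}
For (1), apply Proposition \ref{prop:nec} with the constant rate $1$, and then Proposition \ref{prop:suf} with $\Lambda_n$. For (2), discard finitely many $n$, apply Proposition \ref{prop:nec} with $\Lambda_n$, and then Proposition \ref{prop:suf} with the rate $1$. \qed

\medskip
In the setting of Theorem \ref{thm:conv}, the growth assumption holds by \eqref{repr}, and $(V_n,P_n)$ is $L^1$-tight exactly when $(V_n-g_n,P_n)$ is. If $\{V_n\}$ is tight and $V_n(0)\to g(0)>0$, then \eqref{nondeg} holds for $\Lambda_n=V_n(\cdot-)$, because tightness controls the oscillation near time zero.

\subsection{Proof of Theorem \ref{thm:omori}}

Let $A$ be the set of marks such that $S_e$ has an $\varepsilon_0$-jump in $[0,T]$. By (T2), $\Pi_n(A)$ is bounded. Apply Proposition \ref{prop:nec} with horizon $T+2$ and $\varepsilon<\varepsilon_0\wedge1$. Then $\Pi_n(A\cap B_n)\le2\varepsilon/\varepsilon_0$. By (T3), Jensen's inequality and \eqref{oneatom} with $Q=(0,1]^2$, there is $\delta<1\wedge K^{-1}$ such that
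\[
\int_Aw_{T+1}(G_n^{\rm c},\delta)\,d\Pi_n\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$. So, outside a set of measure at most $C\sqrt\varepsilon$, a mark in $A$ lies in $B_n^c$ and satisfies $w_{T+1}(G_n^{\rm c},\delta)\le\sqrt\varepsilon$.

Take such a mark and $t\le T$ such that $x:=\Delta S(t)$ has $|x|>\varepsilon_0$. There is no other $\varepsilon$-jump in $[t-\delta,t+\delta]$. Hence
\[
S^\circ:=S-S(t-)-x\one_{[t,\infty)}
\]
is bounded by $\sqrt\varepsilon$ on that interval, and by $4K$ on $(-\infty,T+1]$.

Since $\xi=S-\bar\xi_n*S$, we have
\[
\int_{t-r}^{t+r}c_n\xi\,ds=L_n*S(t+r)-L_n*S(t-r).
\]
Let $r<\delta/2$. Replacing $L_n$ by $L$ costs at most $2K\|L_n-L\|_{L^1[0,T+1]}$. The term $\ell$ contributes at most $CKr$. What remains is $\int_\R D_rS\,ds$, where
\[
D_r(s):=(t+r-s)^{-\alpha}\one_{\{s<t+r\}}-(t-r-s)^{-\alpha}\one_{\{s<t-r\}}.
\]
Direct integration gives
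\[
\int_\R D_r=0,\qquad\int_t^\infty D_r=\frac{r^{1-\alpha}}{1-\alpha},\qquad\int_\R|D_r|\le Cr^{1-\alpha},\qquad\int_{|s-t|>\delta}|D_r|\le Cr\delta^{-\alpha}.
\]
Therefore
\[
\Big|\frac{1-\alpha}{r^{1-\alpha}}\int_{t-r}^{t+r}c_n\xi\,ds-x\Big|\le C\sqrt\varepsilon+CK(r/\delta)^{\alpha}+2Kr^{\alpha-1}\|L_n-L\|_{L^1[0,T+1]}.
\]
Let $n\to\infty$, then $r\to0$, and then $\varepsilon\to0$. This proves the first claim.

Take $\varepsilon_1=\varepsilon_0$. Since $\xi\ge0$, a mark whose response has a jump below $-\varepsilon_0$ in $[0,T]$ belongs to $O_{n,r}$ for every $r$. So the expected number of such jumps of $V_n-g_n$ in $[0,T]$ tends to zero, and $V$ has no negative jumps. \qed

\section{Fourier--Laplace functionals and convergence}\label{sec:conv}

In this section we prove Theorem \ref{thm:conv}. By Theorem \ref{thm:tight}, under the hypothesis of either part, both $\{Y_n\}$ and $\{(V_n,P_n)\}$ are $L^1$-tight and (T1) holds. It remains to compare their accumulation points. We write $Y_n=(Y_n^1,Y_n^2)$, fix $T\ge1$, and put
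\[
m(e):=|p_e|+\int_0^TS_e(t)\,dt,\qquad m_\delta(e):=\int_0^\delta S_e(t)\,dt.
\]

\subsection{Well-posedness of the Riccati equation}

\begin{lemma}\label{lem:lip}
We have $\sup_n\int(m\wedge m^2)\,d\Pi_n<\infty$. For each $M$ there are $\theta,C>0$ such that, in the norm $\|h\|_{(\theta)}:=\sup_s\ee^{-\theta(T-s)}|h(s)|$,
\begin{equation}\label{lip}
\|\Phi_n(h,\chi)-\Phi_n(\tilde h,\tilde\chi)\|_{(\theta)}\le\tfrac12\|h-\tilde h\|_{(\theta)}+C\|\chi-\tilde\chi\|_T
\end{equation}
for all $n$ and all arguments bounded by $M$.
\end{lemma}

\begin{proof}
The L\'evy measures of a tight family of infinitely divisible laws have bounded integrals of $1\wedge x^2$. Apply this to $Y_n^2(1)$ and to $\int_0^{T+1}Y_n^1dt$. Since $S_e\ge0$, an atom at a time $s\le1$ contributes at least $\int_0^TS_e\,dt$ to the latter. Hence $\sup_n\int(1\wedge m^2)\,d\Pi_n<\infty$. As $m\le(T+1)\|G_n\|_T$, the first claim follows from (T1).

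The same argument applies to $\delta^{-1}\int_0^{2\delta}Y_n^1dt$, which is bounded by $2\|Y_n\|_2$ for $\delta\le1$. It gives
\[
\delta\int\big(1\wedge(m_\delta/\delta)^2\big)\,d\Pi_n\le C.
\]
Choose $K\ge1$ such that the integrals in (T1) are at most $1$. We have $m_\delta\le\delta\|G_n\|_T$. Using the Cauchy--Schwarz inequality on $\{\|G_n\|_T\le K\}$, we get
\[
\int(1\wedge m)\,m_\delta\,d\Pi_n\le\delta+CK\sqrt\delta.
\]
Next, $|\Psi(u)-\Psi(\tilde u)|\le C(1\wedge(|u|+|\tilde u|))|u-\tilde u|$, and the arguments of $\Psi$ are bounded by $Mm$. So the left-hand side of \eqref{lip} is at most
\[
C\|h-\tilde h\|_{(\theta)}\int(1\wedge m)(m_\delta+\ee^{-\theta\delta}m)\,d\Pi_n+C\|\chi-\tilde\chi\|_T.
\]
Choose $\delta$ small and then $\theta$ large.
\end{proof}

\begin{lemma}\label{lem:pre}
For every test pair there are $h_n\in\mathcal C_T$ such that $h_n=f-\Phi_n(h_n,\chi)$ and
\[
\E\exp\Big\{-\langle f,V_n\rangle-i\int\chi\,dP_n\Big\}=\ee^{-\langle h_n,g_n\rangle}.
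\]
They satisfy $\re(h_n+h_n\star R_n)\ge0$, and they are uniformly bounded and equicontinuous.
\end{lemma}

\begin{proof}
The orders form a Poisson cluster process \cite{HO}. Immigrants have intensity $\mu_n(s)\,ds\,\Pi_n(de)$, and the children of an order $(s,e)$ have intensity $\xi_e(t-s)\,dt\,\Pi_n(de')$. With $\tilde f:=f-i\chi\int p\,d\Pi_n$,
\[
\langle f,V_n\rangle+i\int\chi\,dP_n=\langle\tilde f,\mu_n\rangle+\sum_{\text{orders }(s,e)}\big(\tilde f\star\xi_e(s)+i\chi(s)p_e\big).
\]
Every summand has nonnegative real part. Let $\varphi(s,e)$ be the expectation of $\ee^{-\mathcal S}$, where $\mathcal S$ is the sum over an order $(s,e)$ and all its descendants. Put
\[
\psi:=\tilde f+\int\big(1-\varphi(\cdot,e)\big)\,\Pi_n(de).
\]
Then $\psi$ is bounded, vanishes on $[T,\infty)$, and has $\re\psi\ge0$. By the exponential formula for Poisson measures, $\varphi=\ee^{-u}$ with $u=\psi\star\xi_e+i\chi p_e$, and the expectation in the lemma equals $\ee^{-\langle\psi,\mu_n\rangle}$. In particular, $\psi$ is continuous.

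Put $h_n:=\psi-\psi\star\bar\xi_n$. Then $\psi=h_n+h_n\star R_n$, so $\psi\star\xi_e=h_n\star S_e$ and $\langle\psi,\mu_n\rangle=\langle h_n,g_n\rangle$. Substituting $1-\ee^{-u}=u-\Psi(u)$ into the definition of $\psi$ gives $h_n=f-\Phi_n(h_n,\chi)$.

For the bound, write
\[
\psi=f-\int\Psi(i\chi p)\,d\Pi_n+\int\ee^{-i\chi p}\big(1-\ee^{-\psi\star\xi}\big)\,d\Pi_n.
\]
By Lemma \ref{lem:lip}, $|\psi|\le C\one_{[0,T]}+|\psi|\star\bar\xi_n$. Iterating gives $|\psi|\le C(\one_{[0,T]}+\one_{[0,T]}\star R_n)$. Hence $|u|\le Cm$, and $h_n$ is bounded uniformly in $n$.

Finally, $\Phi_n$ commutes with shifts, so $h_n(r+\cdot)$ solves the equation for the pair $(f(r+\cdot),\chi(r+\cdot))$. Equicontinuity now follows from \eqref{lip}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

{\bf Part (1).} Fix $h$, $\chi$ and $r\in[0,T]$. The complex random variables
\[
\langle h(r+\cdot),Y_n^1\rangle+i\int\chi(r+\cdot)\,dY_n^2
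\]
are infinitely divisible without Gaussian part, and they converge in law. Their L\'evy measures $\pi_n$ satisfy $\int\Psi\,d\pi_n=\int_r^T\Phi_n(h,\chi)\,ds$.

By \cite[Theorem 8.7]{Sato}, the integrals against $\pi_n$ of bounded continuous functions vanishing near $0$ converge. By the same theorem, the second moments of $\pi_n$ on small balls approach the Gaussian covariance of the limit. By (T1), $\sup_n\int_{|u|>K}|u|\,d\pi_n\to0$ as $K\to\infty$. Since $\Psi$ is smooth, vanishes to first order at $0$ and has linear growth, $\int\Psi\,d\pi_n$ converges.

The functions $\Phi_n(h,\chi)$ are equicontinuous, by \eqref{lip} and shift invariance. So they converge uniformly to some $\Phi(h,\chi)$, and $\Phi$ satisfies \eqref{lip}. In particular, $h=f-\Phi(h,\chi)$ has at most one solution in $\mathcal C_T$.

By Lemma \ref{lem:pre}, $\{h_n\}$ is relatively compact, and by \eqref{lip} each accumulation point solves this equation. Hence $h_n\to h$ uniformly, and every accumulation point of $(V_n,P_n)$ satisfies \eqref{FL}. Formula \eqref{FL} with imaginary $f$ determines a law on $\D$. This proves (1).

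\medskip
{\bf Part (2).} Take two subsequences along which $Y_n$ converges, and let $\Phi,\tilde\Phi$ be the operators given by (1). For a test pair, let $h,\tilde h$ be the corresponding solutions. Applying \eqref{FL} to the shifted pairs gives $\ee^{-h\star g(r)}=\ee^{-\tilde h\star g(r)}$ for all $r\ge0$. The exponents are continuous and vanish at $r=T$, so $(h-\tilde h)\star g=0$. After time reversal, this says that a convolution with $g$ vanishes on $[0,T]$. Since $g(0)>0$, Titchmarsh's convolution theorem yields $h=\tilde h$.

Now fix $\chi$ and a real $h_0$ in $\mathcal C_T$. Choose a nonnegative $h_1\in\mathcal C_{T+1}$ that equals $1$ on $[0,T]$. Put $h^{z}:=zh_1+ih_0$ for $\re z\ge0$. For $x\ge0$ we have $\re\Psi(x+iy)\ge-(1-\cos y)$. Hence, for real $z\ge0$,
\[
\re\Phi(h^z,\chi)\ge-C\one_{[0,T]},
\]
with $C$ independent of $z$. So for $z\ge C$, the function $f:=h^z+\Phi(h^z,\chi)$ has $\re f\ge0$, and $h^z$ is the $\Phi$-solution for the pair $(f,\chi)$. By the previous paragraph it is also the $\tilde\Phi$-solution. That is,
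\[
\Phi(h^z,\chi)=\tilde\Phi(h^z,\chi)\qquad\text{for all }z\ge C.
\]
For each $s$, the functions $z\mapsto\Phi_n(h^z,\chi)(s)$ are analytic on $\{\re z>0\}$. They are locally bounded and locally Lipschitz on $\{\re z\ge0\}$, uniformly in $n$. Their limits inherit these properties, so the equality extends to $z=0$. Since
\[
\E\exp\Big\{-i\langle h_0,Y_n^1\rangle-i\int\chi\,dY_n^2\Big\}=\exp\Big\{\int_0^T\Phi_n(ih_0,\chi)\,ds\Big\},
\]
the two accumulation points of $\{Y_n\}$ have the same law. \qed

\section{Accumulation points}\label{sec:acc}

In this section we show that the market of Condition \ref{cond} converges to a solution of \eqref{SVE} when $\kappa\le\alpha$.

\subsection{Estimates for the responses}

By Condition \ref{cond}(3), the mean kernel of the market and limit orders together is $\beta_nn\phi(n\cdot)$. Let $r_n$ be its resolvent. Put
\[
k_n:=n^{-\alpha}r_n,\qquad\mathcal U_nx:=x+r_n*x,\qquad F_n(t):=\frac b{\beta_n}\int_0^tk_n(s)\,ds,\qquad\bar F_n:=1-F_n.
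\]
Since $(1+nt)^{-\alpha}=1-\int_0^tn\phi(ns)\,ds$, the resolvent equation gives
\begin{equation}\label{key}
\mathcal U_n\big[(1+n\,\cdot)^{-\alpha}\big]=\bar F_n.
\end{equation}
Thus the cascade triggered by an Omori impact turns it into a bounded response that starts with a jump.

The Laplace transform of $\phi$ satisfies $1-\widehat\phi(\theta)\sim\Gamma(1-\alpha)\theta^\alpha$ as $\theta\to0$. The function $F_n$ is a distribution function with transform
\[
\frac{(1-\beta_n)\widehat\phi(\theta/n)}{1-\beta_n\widehat\phi(\theta/n)}\longrightarrow\frac\gamma{\gamma+\theta^\alpha}.
\]
So $F_n\to F$ and $\mathcal U_n\mu_n\to g_0$ uniformly.

We also need the bounds
\begin{equation}\label{kn}
k_n(t)\le C(t+1/n)^{\alpha-1},\qquad|k_n'(t)|\le C(t+1/n)^{\alpha-2}.
\end{equation}
For $\alpha>1/2$ they appear in \cite{HXZ1}; here is a proof for all $\alpha$. As $\phi$ is completely monotone, $\widehat\phi$ is a Stieltjes function. A nonzero function is Stieltjes exactly when its reciprocal is a complete Bernstein function \cite[Theorem 7.3]{SSV}. Since $\beta_n<1$, the function $1/\widehat r_n=1/(\beta_n\widehat\phi(\cdot/n))-1$ is complete Bernstein. Hence $k_n$ is completely monotone, and in particular decreasing and convex.

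Now \eqref{key} gives $k_n(t)\int_0^t(s+1/n)^{-\alpha}ds\le1$, and convexity gives $|k_n'(t)|\le2k_n(t/2)/t$. The resolvent equation gives $k_n(0)\le n^{1-\alpha}$ and $|k_n'(0)|\le Cn^{2-\alpha}$. These bounds imply \eqref{kn}. By monotonicity, $k_n\to k$ on $(0,\infty)$. By \eqref{kn}, the convergence also holds in $L^1_{\rm loc}$, and in $L^2_{\rm loc}$ if $\alpha>1/2$.

The operator $\mathcal U_n$ maps the impact of a market order to $n^{-\alpha}\eta k_n$ and that of a block order to $x\bar F_n$. Let $S_{n,y}$ be the image of the impact of a limit order.

\begin{lemma}\label{lem:S}
For $y>1/n$, the total variation of $S_{n,y}$ on $\R$ is at most $Cy^\alpha$, and
\[
0\le S_{n,y}(t)\le Cy(t+y)^{\alpha-1}.
\]
For each $y$, $S_{n,y}\to S_y$ locally uniformly. The function $S_y$ is continuous on $\R_+$, and $S_y(0)=\zeta y^\alpha\one_{\{\kappa=\alpha\}}$.
\end{lemma}

\begin{proof}
Let $\mathfrak u_n:=n^{-\alpha}\delta_0+k_n(t)\,dt$. Put $d(t):=(y/(t+1/n))^\kappa$ and $d^+(t):=d(t)\one_{\{t+1/n\ge y\}}$. Then
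\[
S_{n,y}=\beta_n\zeta\,\mathfrak u_n*(d-d^+).
\]
The function $d-d^+$ is nonnegative, is supported in $[0,y]$, and has integral at most $y/(1-\kappa)$. So on $[2y,\infty)$, the function $S_{n,y}$ is decreasing and at most $Cyt^{\alpha-1}$. It remains to bound the variation on $[0,2y]$ and to prove convergence.

We have $0\le d^+\le1$, the variation of $d^+$ is at most $2$, and $\mathfrak u_n([0,2y])\le Cy^\alpha$. Hence $\mathfrak u_n*d^+$ has variation at most $Cy^\alpha$ on $[0,2y]$. It converges locally uniformly to a continuous function, because $k_n\to k$ in $L^1_{\rm loc}$ and $d^+$ converges boundedly almost everywhere.

If $\kappa=\alpha$, then $\mathfrak u_n*d=y^\alpha\bar F_n$ by \eqref{key}, and all claims follow.

If $\kappa<\alpha$, then $n^{-\alpha}d$ has variation at most $2n^{\kappa-\alpha}y^\kappa\le2y^\alpha$ and tends to zero uniformly. Splitting the convolution at $t/2$ gives
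\[
(k_n*d)'(t)=k_n(t/2)\,d(t/2)+\int_0^{t/2}\big[k_n'(t-r)\,d(r)+k_n(r)\,d'(t-r)\big]\,dr.
\]
By \eqref{kn}, this is bounded in absolute value by $Cy^\kappa t^{\alpha-\kappa-1}$. That gives both the variation bound and equicontinuity. Pointwise convergence follows by dominated convergence.
\end{proof}

\subsection{Convergence of the shot noise}

We use Bernstein's inequality in the following form. If a compensated Poisson integral has variance at most $\sigma^2$ and its integrand is bounded by $A$, then its absolute value exceeds $x$ with probability at most $2\exp\{-x^2/(2\sigma^2+2Ax/3)\}$.

\begin{lemma}\label{lem:BV}
Suppose that the real responses $G_e$ have total variation at most $A$, that $\Pi(E)\le M$ with $M\ge2$, and that $\int\int_0^TG_e^2\,dt\,d\Pi\le\sigma^2$. Then
\[
\E\|I[G;1]\|_T\le C\big(\sigma\sqrt{\log M}+A\log M\big).
\]
\end{lemma}

\begin{proof}
Cut $(0,T]$ into $\lceil M\rceil$ equal cells. The oscillation of $I[G;1]$ on a cell $\mathcal J$ is at most $v_{\mathcal J}+\E v_{\mathcal J}$, where
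\[
v_{\mathcal J}:=\int|dG_e|(\mathcal J-s)\,\one_{\{z\le1\}}\,N(ds,de,dz).
\]
The integrand is at most $A$, the mean is at most $AM|\mathcal J|\le AT$, and the variance is at most $A^2T$. Apply Bernstein's inequality and a union bound to the variables $v_{\mathcal J}$ and to the values of $I[G;1]$ at the endpoints of the cells.
\end{proof}

\begin{proposition}\label{prop:Y}
The shot noise $Y_n$ converges with first moments, and $g_n$ converges locally uniformly to a continuous function.
\end{proposition}

\begin{proof}
We first treat the shot noise $Y_n^\circ$ with responses $(\mathcal U_n\xi_e,\,p_e\one_{[0,\infty)})$.

\medskip
{\bf Step 1: Limit and block orders.} We realise these orders by restricting the fixed measures $N^{\tl}$ and $N^{\tb}$. Fix $\theta\in(0,\alpha\wedge(1-\alpha))$. Lemma \ref{lem:S} gives
\begin{equation}\label{L2}
\int_0^tS_{n,y}^2\,dr\le Cy^{1+\alpha+\theta}\int_0^tr^{\alpha-1-\theta}dr\le Cy^{1+\alpha+\theta}t^{\alpha-\theta}.
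\end{equation}
For the marks $y\in(2^{-j-1},2^{-j}]$ with $j\ge0$, apply Lemma \ref{lem:BV} with $A=C2^{-j\alpha}$, $M=C2^{j(1+\alpha)}$ and $\sigma^2=C2^{-j\theta}$. The expected supremum of their shot noise is at most
\begin{equation}\label{dyadic}
C(1+j)\,2^{-j\theta/2},
\end{equation}
which is summable in $j$. The marks $y>1/\delta$ contribute at most $C\int_{1/\delta}^\infty y^\alpha\nu_*(dy)$. The contribution of the block orders with $x+|p|\notin[\delta,1/\delta]$ tends to zero with $\delta$, by Condition \ref{cond}(2) and Doob's inequality.

Thus, up to an error that is small in $\E\|\cdot\|_T$ uniformly in $n$, we may keep only the marks with $y$ or $x+|p|$ in $[\delta,1/\delta]$. These have finite intensity, and their responses converge boundedly and locally uniformly. So this part of $Y_n^\circ$ converges in $\E\|\cdot\|_T$.

\medskip
{\bf Step 2: Market orders.} The price coordinate converges with first moments to a Brownian motion, by Donsker's theorem and Doob's inequality. The volatility coordinate vanishes unless $\alpha>1/2$. In that case write
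\[
k_n(t)=k_n(t)(1-nt)^++\tilde k_n(t).
\]
The shot noise of the first summand tends to zero in $\E\|\cdot\|_T$, by Lemma \ref{lem:BV} with $A=\sigma^2=Cn^{1-2\alpha}$ and $M=Cn^{2\alpha}$. The function $\tilde k_n$ is continuous on $\R$ and satisfies \eqref{kn}. Hence, for $\delta\le1$,
\[
\int_\R|\tilde k_n(t+\delta)-\tilde k_n(t)|^2dt\le C\delta^{2\alpha-1},\qquad n^{-\alpha}\sup_t|\tilde k_n(t+\delta)-\tilde k_n(t)|\le C\delta^{2\alpha-1}.
\]
Its shot noise is continuous. By Bernstein's inequality, an increment over time $\delta$ has $r$-th absolute moment at most $C_r\delta^{r(\alpha-1/2)}$, for every $r$. Kolmogorov's criterion gives $L^1$-tightness with continuous limits. The joint finite-dimensional distributions converge to Gaussian ones, since the integrands tend to zero uniformly and $k_n\to k$ in $L^2_{\rm loc}$.

The market part is independent of the rest and has a continuous limit. So $Y_n^\circ$ converges with first moments.

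\medskip
{\bf Step 3: The mean impact of block orders.} Let $\bar x_n$ be the integral of $x$ over the block marks of $\Pi_n$, so that $\bar x_n\to\bar x:=\int x\,d\nu^{\tb}$. Let $\rho_n$ and $\rho$ be the resolvents of $\bar x_n\bar F_n$ and $\bar x\bar F$. Put $\mathcal T_n:=\mathrm{Id}+\rho_n*{}$ and $\mathcal T:=\mathrm{Id}+\rho*{}$. By \eqref{key}, $\mathrm{Id}+R_n*{}=\mathcal T_n\mathcal U_n$. So $Y_n$ is obtained from $Y_n^\circ$ by applying $\mathcal T_n$ to the first coordinate.

We have $\rho_n\to\rho$ locally uniformly. If $x_n\to x$ in $\D$, then $\rho_n*x_n$ converges locally uniformly to the continuous function $\rho*x$. Hence $Y_n$ converges with first moments, and $g_n\to g:=\mathcal Tg_0$.
\end{proof}

\subsection{Identification of the limit}

By Theorem \ref{thm:conv}, $(V_n,P_n)$ converges with first moments to some $(V,P)$.

\begin{proposition}\label{prop:id}
The limit $(V,P)$ is a weak solution of \eqref{SVE}.
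\end{proposition}

\begin{proof}
Let $M_n$ be the compensated sum of $n^{-\alpha}(\eta,p)$ over the accepted market orders. Then $(V_n,P_n)$ satisfies \eqref{SVE} with $\mathcal U_n\mu_n$, $k_n$, $S_{n,y}$, $\bar F_n$ and $dM_n$ in place of $g_0$, $k$, $S_y$, $\bar F$ and $\sqrt V\,dW$, and with the marks restricted as in $\Pi_n$.

The martingale $M_n$ has jumps of order $n^{-\alpha}$ and predictable bracket $\Sigma\int_0^\cdot V_n\,ds$. These brackets are $C$-tight and uniformly integrable. So $M_n$ is $C$-tight \cite[Theorem VI.4.13]{JS}, and $|M_n(t)|^2$ is uniformly integrable. Along a subsequence, $(V_n,P_n,M_n,N^{\tl},N^{\tb})$ converges in law. The martingale properties pass to the limit, and so does the independence of the Poisson increments from the past. In the filtration generated by the limit, $N^{\tl}$ and $N^{\tb}$ are therefore Poisson, and $M$ is a continuous martingale with bracket $\Sigma\int_0^\cdot V\,ds$. On an extension of the probability space, $M=\int\sqrt V\,dW$.

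Fix a time $t$ at which $(V,P)$ is a.s.\ continuous. We make three approximations, both in the $n$-th equation and in \eqref{SVE}, using that $\E V_n$ is locally bounded uniformly in $n$.
\begin{enumerate}
\item[(i)] If $\Sigma_{11}>0$, replace $k_n$ and $k$ by a single smooth function close to $k$ in $L^2[0,t]$. The error is small in $L^2$ for large $n$.
\item[(ii)] Discard the marks with $y$ or $x+|p|$ outside $[\delta,1/\delta]$. The error is small in $L^1$, uniformly in $n$, by \eqref{L2}, Lemma \ref{lem:S} and Condition \ref{cond}(2).
\item[(iii)] In the remaining Poisson integrals, replace the upper limit $V_n(s-)$ by $V_n^\varepsilon(s):=\varepsilon^{-1}\int_{s-\varepsilon}^sV_n\,dr$. The $L^1$ error is at most $C_\delta\,\E\int_0^t|V_n-V_n^\varepsilon|\,ds$. This tends to zero as $n\to\infty$ and then $\varepsilon\to0$.
\end{enumerate}
The approximating expressions converge jointly with $(V_n,P_n)$. For the $dM_n$-integral, this follows by integration by parts. For the Poisson integrals, it holds because $V_n^\varepsilon\to V^\varepsilon$ in the locally uniform topology and, almost surely, no atom lies on the graph of the predictable process $V^\varepsilon$.

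So \eqref{SVE} holds for a dense set of times $t$. Both sides are right-continuous in probability, and hence it holds for all $t$.
\end{proof}

\section{Weak uniqueness and regularity}\label{sec:uniq}

\subsection{Proof of Theorem \ref{thm:main}}

{\bf Part (1).} Existence and convergence were proved in Section \ref{sec:acc}. Fix a test pair, and let $h$ be as in Theorem \ref{thm:conv}. Put $\hat h:=h+h\star\rho$ and $v:=(\hat h\star k,\,i\chi)^\top$. Define
\[
u:=\hat h\star S_y\ \text{ for limit marks},\qquad u:=x\,\hat h\star\bar F+i\chi p\ \text{ for block marks}.
\]
Regard $N:=N^{\tl}+N^{\tb}$ as one Poisson measure with mark intensity $\Pi_*$. Lemma \ref{lem:S} gives $\int_0^TS_{n,y}\,dt\le C(y\wedge y^\alpha)$. So dominated convergence, and a Taylor expansion for the market orders, show that
\begin{equation}\label{Phi}
\Phi(h,\chi)=\tfrac12v^\top\Sigma v+\int\Psi(u)\,d\Pi_*.
\end{equation}
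This formula is valid for every element of $\mathcal C_T$ in place of $h$. The map $h\mapsto\hat h$ is a bijection of $\mathcal C_T$, with inverse $h=\hat h-\bar x\,\hat h\star\bar F$. Thus $h=f-\Phi(h,\chi)$ is equivalent to \eqref{ric}, and $\langle h,g\rangle=\langle\hat h,g_0\rangle$. Passing to the limit in the positivity statement of Lemma \ref{lem:pre} gives $\re u\ge0$ and $\re v_1\ge0$.

For uniqueness, we show that an arbitrary weak solution $(V,P)$ satisfies \eqref{FL}.

\medskip
{\bf Step 1: An exponential local martingale.} Compensate the $N^{\tb}$-integral in \eqref{SVE} and apply $\mathcal T$. The stochastic Fubini theorem gives
\begin{equation}\label{full}
V(t)=g(t)+\int_0^t\mathcal Tk(t-s)\sqrt{V(s)}\,dW^1(s)+\int_0^t\!\!\int\!\!\int_0^{V(s-)}\hat S_e(t-s)\,d\tN,
\end{equation}
where $\hat S_e$ is $\mathcal TS_y$ or $x\mathcal T\bar F$. All kernels in \eqref{full} are nonnegative. Define
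\[
X(t):=\langle h,g\rangle+\int_0^t\sqrt V\,v^\top dW+\int_0^t\!\!\int\!\!\int_0^{V(s-)}u\,d\tN+\int_0^t\Phi(h,\chi)V\,ds.
\]
By \eqref{full}, the stochastic Fubini theorem and $h+\Phi(h,\chi)=f$, we have $X(T)=\langle f,V\rangle+i\int\chi\,dP$. So $|\ee^{-X(T)}|\le1$. By \eqref{Phi} and It\^o's formula, $\ee^{-X}$ is a local martingale.

Let $\mathcal E$ be the stochastic exponential of
\[
-\int_0^\cdot\sqrt V\,\re v_1\,dW^1+\int_0^\cdot\!\!\int\!\!\int_0^{V(s-)}(\ee^{-\re u}-1)\,d\tN.
\]
Then $|\ee^{-X}|=\mathcal E\mathcal A$, where
\[
\mathcal A(t):=|\ee^{-X(0)}|\exp\Big\{\int_0^t\Big[\tfrac12(\im v)^\top\Sigma\,\im v+\int\ee^{-\re u}(1-\cos\im u)\,d\Pi_*\Big]V\,ds\Big\}
\]
is nondecreasing. If $\mathcal E$ is a martingale, then
\[
|\ee^{-X(t)}|=\E[\mathcal E(T)\mathcal A(t)\mid\mathscr F_t]\le\E\big[|\ee^{-X(T)}|\,\big|\,\mathscr F_t\big]\le1.
\]
In that case $\ee^{-X}$ is a martingale, and \eqref{FL} follows.

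\medskip
{\bf Step 2: $\mathcal E$ is a martingale.} We localise, as in \cite{AJ,HXZ2}. Let
\[
\tau_j:=\inf\Big\{t:\int_0^tV\,ds\ge j\Big\}\wedge T.
\]
Stopped at $\tau_j$, the process $\mathcal E$ is a martingale, since its stochastic logarithm then has a bounded predictable bracket.

Fix $t\le T$, and put $\hat V(s):=\E[V(t)\mid\mathscr F_s]\ge0$ for $s\le t$. By \eqref{full}, the integrands of the martingale $\hat V$ are nonnegative, while those of $\mathcal E$ are nonpositive. Hence $[\hat V,\mathcal E]$ is nonincreasing, and $\hat V\mathcal E$ is a nonnegative supermartingale. It follows that
\[
\E\big[\mathcal E(\tau_j)V(t);\,t<\tau_j\big]=\E\big[\mathcal E(t)V(t);\,t<\tau_j\big]\le g(t).
\]
Integrating over $t$ gives $j\,\E[\mathcal E(\tau_j);\,\tau_j<T]\le\int_0^Tg\,dt$. So $\E[\mathcal E(T);\,\tau_j=T]\to1$, and $\E\,\mathcal E(T)=1$. This completes the proof of (1).

\medskip
{\bf Part (2).} If $\{V_n\}$ were tight, then \eqref{nondeg} would hold, because $V_n(0)\to v_0>0$. Choose $y_n\to0$ so slowly that $n^{\kappa-\alpha}y_n^\kappa\to\infty$. With probability tending to one, the box $(0,t_0]\times(0,c]$ contains an atom of a limit order with $y>y_n$. If this atom is accepted, then $\|V_n\|_{t_0}\ge\beta_n\zeta n^{\kappa-\alpha}y_n^\kappa$. This contradicts tightness. \qed

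\subsection{Proof of Theorem \ref{thm:paths}}

{\bf Part (1).} By Theorem \ref{thm:main}, $\E\|V\|_T<\infty$. The Brownian convolution in \eqref{SVE} is continuous, by localisation and Kolmogorov's criterion. The sum over block orders converges absolutely.

The bounds of Lemma \ref{lem:S}, and hence \eqref{L2} and \eqref{dyadic}, also hold for $S_y$. By Lemma \ref{lem:comp}(b), the bound \eqref{dyadic} remains valid up to a constant for the rate $V(\cdot-)$. So the $\tN^{\tl}$-integral is an a.s.\ locally uniformly convergent series of integrals with finite mark intensity. Each of these jumps only at its accepted atoms, by $S_y(0)$. This proves (1).

\medskip
{\bf Part (2).} Since $V(0)=v_0>0$, the region $\{s\le T,\ z\le V(s-)\}$ a.s.\ contains a box with rational corners and is contained in another such box. The sum of $y^{\alpha r}$ over the atoms of $N^{\tl}$ in a box is a.s.\ finite if $\int_0^1y^{\alpha r}\nu_*(dy)<\infty$, and a.s.\ infinite otherwise. This integral is finite exactly when $r>1+1/\alpha$. The block jumps of $V$ are summable.

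\medskip
{\bf Part (3).} By \eqref{full}, $\E V^2$ is locally bounded. Compensating the block integral in \eqref{SVE} writes $V$ as $g_0+\bar x\bar F*V$ plus three orthogonal stochastic integrals. At $t>0$, the increments of $g_0+\bar x\bar F*V$ are $O(\delta)$ in $L^2$.

Put $\mathcal D(\psi):=\int_{-\delta}^t|\psi(r+\delta)-\psi(r)|^2dr$. The mean $g\ge v_0\bar F$ is bounded above and away from zero on $[0,t+1]$. So the second moment of the increment of the three integrals is comparable to
\[
\Sigma_{11}\mathcal D(k)+\lambda\int\mathcal D(S_y)\,\nu_*(dy)+\mathcal D(\bar F)\int x^2\,d\nu^{\tb},
\]
where the first term is absent if $\Sigma_{11}=0$.

For $\alpha>1/2$ we have $\mathcal D(k)\asymp\delta^{2\alpha-1}$. This follows from \eqref{kn} and the fact that $k(r)\asymp r^{\alpha-1}$ near zero. A function $\psi$ of total variation $A$ has $\mathcal D(\psi)\le A^2\delta$. Hence $\mathcal D(\bar F)=O(\delta)$, and
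\[
\int_\delta^\infty\mathcal D(S_y)\,\nu_*(dy)\le C\delta\int_\delta^\infty y^{\alpha-2}dy\le C\delta^\alpha.
\]
For $y\le\delta$, we use \eqref{L2} on $[0,3\delta]$, and the bound $|S_y'(r)|\le Cyr^{\alpha-2}$ for $r\ge2\delta$. This gives
\[
\mathcal D(S_y)\le Cy^{1+\alpha+\theta}\delta^{\alpha-\theta}+Cy^2\delta^{2\alpha-1}.
\]
The $\nu_*$-integral of the right-hand side over $(0,\delta]$ is $O(\delta^\alpha)$.

Conversely, for $y\in[\delta,2\delta]$ we have $S_y\ge(\zeta/b)F$ on $[0,\delta]$. So $\mathcal D(S_y)$ is at least a constant multiple of $\zeta^2\delta^{1+2\alpha}$, while $\nu_*([\delta,2\delta])\asymp\delta^{-1-\alpha}$. Thus $\int\mathcal D(S_y)\,\nu_*(dy)\asymp\delta^\alpha$ when $\zeta>0$.

Finally, $2\alpha-1<\alpha<1$, and by Condition \ref{cond}(3), $\Sigma_{11}=0$ forces $\zeta\lambda>0$. The claim follows. \qed

\end{document}
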